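\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem A}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\stt}{\mathsf{t}}
\newcommand{\stu}{\mathsf{u}}
\newcommand{\Dim}{\operatorname{Dim}_t}
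\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\hs}{hs}

\begin{document}

\title[Semisimple Specht modules and the sign representation]
{Semisimple Specht modules\\ and the sign representation at $q=-1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessenrodt, Bowman and Sutton proved that every Specht module with a 2-separated label is semisimple over the complex Hecke algebra at $q=-1$, and they found its graded simple summands. Their proof rests on Koszulity for rational Cherednik algebras. We give a short proof of the whole theorem inside the Hecke algebra. The sign and trivial representations agree at $q=-1$, so such a Specht module is a subquotient of a permutation module with few rows. The relevant block component of that permutation module is semisimple, by Carter's criterion and Nakayama's lemma.
\end{abstract}

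\maketitle

\section*{Introduction}

The parameter $q=-1$ is the only one at which a Specht module for the Hecke algebra of the symmetric group can decompose. It is also the only one at which the trivial and sign representations coincide. This paper uses that coincidence to explain a large family of decompositions.

\medskip\noindent{\bf Decomposable Specht modules:}
The decomposable Specht modules with hook labels were classified by Murphy \cite{Mur80} for symmetric groups and by Speyer \cite{Spe14} for Hecke algebras. Further families were found by Dodge and Fayers \cite{DF12} and by Donkin and Geranios \cite{DG20}. Dodge and Fayers observed that all the examples then known had \emph{2-separated} labels. These partitions were introduced by James and Mathas \cite{JM96}, who studied the composition factors of their Specht modules over $\CC$. The module structure was determined by Bessenrodt, Bowman and Sutton \cite{BBS21}.

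\medskip\noindent{\bf The main theorem:}
Let $\tau=\rho(k)=(k,k-1,\dots,1)$ be a staircase, and let $\la,\mu$ be partitions with $\ell(\la)+\mu_1\leq k+1$. The 2-separated partition $\tau^\la_\mu$ is obtained from $\tau$ by adding $\la_r$ horizontal dominoes to row $r$ and $\mu^T_c$ vertical dominoes to column $c$, for all $r$ and $c$. Write $c(\nu,\alpha,\beta)$ for the coefficient of the Schur function $s_\nu$ in $s_\alpha s_\beta$. We prove Theorem~A of \cite{BBS21} in its full graded form \cite[Corollary 4.3]{BBS21}.

\begin{thmA}
Let $\tau^\la_\mu$ be a 2-separated partition of $n$. The Specht module $\bS^\CC_{-1}(\tau^\la_\mu)$ for $H^\CC_{-1}(n)$ is semisimple, and there is an isomorphism of graded modules
\[
\bS^\CC_{-1}(\tau^\la_\mu)\;\cong\;\bigoplus_\nu c(\nu^T,\la^T,\mu)\,\bD^\CC_{-1}(\tau^\nu_\varnothing)\langle|\mu|\rangle .
\]
This module is simple if and only if $\la$ or $\mu$ is empty.
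\end{thmA}

The proof in \cite{BBS21}, which is the only proof of the whole statement known to us, has three stages. It computes the graded dimensions of all the relevant ladder weight spaces. It converts these into graded decomposition numbers, using the positivity theorem of Varagnolo and Vasserot \cite{VV99}. It then deduces semisimplicity from the standard Koszul property of the Cherednik category $\mathcal O$ \cite{RSVV16}, by way of the Knizhnik--Zamolodchikov functor.

\medskip\noindent{\bf Permutation modules with few rows:}
Our proof needs none of these ingredients, and it obtains semisimplicity without reference to the grading or to the multiplicities. Choose $a\geq\ell(\la)$ and $b\geq\mu_1$ with $a+b=k+1$. The diagram of $\tau^\la_\mu$ is covered by $a$ rows and $b$ columns. Its Specht module is therefore a subquotient of a module induced from $a$ trivial and $b$ sign representations. At $q=-1$ this is an ordinary permutation module with $k+1$ rows. In the block of $\tau$, such a permutation module involves only Specht modules that are simple and pairwise non-isomorphic, and this forces its block component to be semisimple. The multiplicities follow by computing the class of the same permutation module in two ways. The shift $|\mu|$ is the number of vertical dominoes.

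Besides the basic theory of Specht modules and their blocks, we quote three results. The first is Carter's criterion, a textbook statement about 2-regular partitions, which supplies the case $\mu=\varnothing$. The second is the Berele--Regev factorisation of hook Schur functions. The third is the graded basis of a Specht module, which we need only for the shift. No result of \cite{BBS21} is used.

\medskip\noindent{\bf Related work:}
The closest argument to ours is that of Donkin and Geranios \cite{DG20}. For the ``framed staircases'' $\tau^{(i)}_{(1^j)}$, they use quantum general linear groups to realise the Specht module as a block component of a signed permutation module. They then decompose it as a block component of an ordinary permutation module. The idea of exchanging sign for trivial and projecting onto a block is thus present in their work. What we add is that over $\CC$ a \emph{subquotient} is enough, and that $k+1$ rows suffice for every 2-separated partition. Reading the grading from a weight space indexed by dominoes is an idea from \cite{BBS21}, although we need only one such space and do not have to find its dimension.

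In \cite{BBS21}, Theorem~A is applied to Kronecker coefficients and Saxl's conjecture. We do not revisit that part of the paper. A proof of the conjecture has since appeared in the preprint \cite{OAI26}; see also \cite{Slo26}.

\section{The Hecke algebra}\label{sec:hecke}

Let $R$ be an integral domain and let $q\in R$ be a unit. The Hecke algebra $H^R_q(n)$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $(T_i-q)(T_i+1)=0$. It has the usual basis $\{T_\sigma\mid\sigma\in\fS_n\}$. For a composition $\gamma$ of $n$, with zero parts allowed, let $\fS_\gamma$ be the standard Young subgroup and put
\[
x_\gamma=\sum_{\sigma\in\fS_\gamma}T_\sigma,\qquad
y_\gamma=\sum_{\sigma\in\fS_\gamma}(-q)^{-\ell(\sigma)}T_\sigma .
\]
For a partition $\ka$ of $n$, let $\stt^\ka$ and $\stt_\ka$ be the tableaux in which $1,\dots,n$ are entered along successive rows and down successive columns, respectively. Define $w_\ka\in\fS_n$ by $w_\ka\stt^\ka=\stt_\ka$. The {\sf permutation module} and the {\sf Specht module} are
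\[
\bM^R_q(\gamma)=H^R_q(n)\,x_\gamma,\qquad
\bS^R_q(\ka)=H^R_q(n)\,y_{\ka^T}T_{w_\ka}x_\ka .
\]
Both are free over $R$ and commute with base change \cite{DJ86}.

Suppose that $\gamma$ has $a+b$ parts. The parabolic subalgebra of type $\gamma$ has a module of rank one on which $T_i$ acts as $q$ if $s_i=(i,i+1)$ lies in one of the first $a$ factors of $\fS_\gamma$, and as $-1$ otherwise. Inducing it to $H^R_q(n)$ gives the {\sf signed permutation module} $\bM^R_q(\gamma\,|\,a)$. For $b=0$ this is $\bM^R_q(\gamma)$.

We omit the decorations when $R=\CC$ and $q=-1$, and write $H=H^\CC_{-1}(n)$. In this case
\begin{equation}\label{eq:sign}
y_\gamma=x_\gamma\qquad\text{and}\qquad\bM(\gamma\,|\,a)\cong\bM(\gamma)\ \text{ for every }a.
\end{equation}

\subsection{Modular representation theory}\label{sec:facts}
Let $\cO=\CC[[q+1]]$ and let $K$ be its field of fractions. Thus $H$ is the reduction of $H^\cO_q(n)$ modulo $q+1$. We use the following standard facts.

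\begin{enumerate}
\item[(F1)] The algebra $H^K_q(n)$ is split semisimple with simple modules $\bS^K_q(\ka)$, and parabolic induction has the same multiplicities as for $\CC\fS_n$ \cite[\S9.1]{GP00}. So $\bS^K_q(\ka)$ occurs in $\bM^K_q(\gamma\,|\,a)$ with multiplicity
$\langle s_\ka,\;h_{\gamma_1}\cdots h_{\gamma_a}e_{\gamma_{a+1}}\cdots e_{\gamma_{a+b}}\rangle$,
where $h_i$ and $e_i$ are the complete and elementary symmetric functions.
\item[(F2)] If $L$ is an $H^\cO_q(n)$-lattice, the composition factors of its reduction depend only on the module $K\otimes_\cO L$ \cite[Chapter 7]{GP00}.
\item[(F3)] If $\ka$ is 2-regular, then $\bS(\ka)$ has a simple head $\bD(\ka)$. These heads are pairwise non-isomorphic, and every simple $H$-module is one of them \cite{DJ86}.
\item[(F4)] Each Specht module lies in a single block of $H$. Two lie in the same block if and only if their labels have the same 2-core \cite[Corollary 5.38]{Mat99}.
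\item[(F5)] (Carter's criterion.) If $\ka_r-\ka_{r+1}$ is odd whenever $\ka_{r+1}>0$, then $\bS(\ka)=\bD(\ka)$. See \cite[Theorem 5.42]{Mat99}, or \cite[Theorem 3.8]{FL09} for this formulation.
\end{enumerate}

\subsection{2-blocks}
From now on we fix $\tau=\rho(k)$ and $n=|\tau|+2w$, where $k,w\geq0$. We write $\epsilon\in H$ for the idempotent of the block with 2-core $\tau$. The letters $a,b$ denote non-negative integers with
\[
a+b=k+1 .
\]

\begin{defn}
A partition $\ka$ is an {\sf $(a,b)$-hook} if $\ka_{a+1}\leq b$, that is, if every node lies in the first $a$ rows or in the first $b$ columns.
\end{defn}

Let $\ell(\la)\leq a$ and $\mu_1\leq b$. Then $\ka=\tau^\la_\mu$ is the $(a,b)$-hook with
\begin{equation}\label{eq:rows}
\ka_r=b+(a-r)+2\la_r\quad(1\leq r\leq a),\qquad
\ka^T_c=a+(b-c)+2\mu^T_c\quad(1\leq c\leq b).
\end{equation}
Every 2-separated partition arises in this way for some $(a,b)$; for instance, take $a=\ell(\la)$. The case $b=0$ of the next lemma appears in the proof of \cite[Lemma 3.9]{FL09}.

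\begin{lem}\label{lem:hooks}
The $(a,b)$-hooks with 2-core $\tau$ are precisely the partitions $\tau^\la_\mu$ with $\ell(\la)\leq a$ and $\mu_1\leq b$.
\end{lem}

\begin{proof}
Removing a node from $\la$ or $\mu$ removes a domino from $\tau^\la_\mu$, so $\tau^\la_\mu$ has 2-core $\tau$. Conversely, an $(a,b)$-hook with 2-core $\tau$ is built from $\tau^\varnothing_\varnothing$ by adding dominoes, and every intermediate shape is an $(a,b)$-hook. Suppose that we have reached $\tau^\la_\mu$. This contains the $a\times b$ rectangle, so the next domino lies wholly to the right of the rectangle or wholly beneath it. In the first case it is horizontal, because the first $a$ rows have distinct lengths. The differences between consecutive lengths remain odd, hence positive, so the effect is to add a node to the partition $\la$. By symmetry, in the second case the effect is to add a node to $\mu$.
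\end{proof}

Take $(a,b)=(k+1,0)$. The partitions of $n$ with 2-core $\tau$ and at most $k+1$ rows are then the $\tau^\nu_\varnothing=\tau+2\nu$, for $\nu$ in the set
\[
\Lambda=\{\nu\vdash w\mid\ell(\nu)\leq k+1\}.
\]
By (F3) and (F5),
\begin{equation}\label{eq:carter}
\text{the modules }\bS(\tau^\nu_\varnothing)=\bD(\tau^\nu_\varnothing),\ \nu\in\Lambda,\text{ are simple and pairwise non-isomorphic.}
\end{equation}

\section{KLR algebras and domino tableaux}

This section is needed only for the degree shift. The {\sf residue} of a node $(r,c)$ is $c-r$ modulo~2. The {\sf residue sequence} of a standard tableau $\stt$ lists the residues of the nodes containing $1,\dots,n$. Let $A$ be the node containing $j$, and let $\pi$ be the shape occupied by $1,\dots,j$. The {\sf contribution} of $j$ is the number of addable nodes of $\pi$ minus the number of removable nodes of $\pi$, where we count only nodes that have the residue of $A$ and lie in a row above $A$. The sum of all the contributions is $\deg(\stt)$.

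For a graded vector space $V$ we put $\Dim V=\sum_i(\dim V_i)t^i$ and $(V\langle j\rangle)_i=V_{i-j}$.

\begin{thm}[\cite{BK09,BKW11}]\label{thm:bkw}
The algebra $H$ is $\ZZ$-graded, and it has orthogonal idempotents $e(\underline i)$ of degree zero, for $\underline i\in(\ZZ/2\ZZ)^n$. Each $\bS(\ka)$ is a graded module, and
\[
\Dim e(\underline i)\bS(\ka)=\sum_\stt t^{\deg(\stt)},
\]
where the sum is over the standard tableaux of shape $\ka$ with residue sequence $\underline i$.
\end{thm}

These are the conventions of \cite{BBS21}, which correspond to the column Specht modules of \cite{KMR12}. The module $\bD(\ka)$ is graded as a quotient of $\bS(\ka)$. The next lemma says that dominoes contribute the familiar spin statistic of \cite{CL95}, suitably normalised.

\begin{lem}\label{lem:domino}
Suppose that $j$ and $j+1$ fill a domino in a standard tableau. Their contributions sum to $0$ if the domino is horizontal, and to $1$ if it is vertical.
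\end{lem}

\begin{proof}
Let $A$ and $B$ be the nodes containing $j$ and $j+1$, with $A$ in row $r$. Let $\pi$ be the shape occupied by $1,\dots,j$. Adding $B$ to $\pi$ can change the status (addable or removable) only of $B$ and its four neighbours, and the neighbours have the other residue. So both contributions may be computed in $\pi$.

Since $A$ and $B$ have different residues, between them they count every addable and removable node in rows $1,\dots,r-1$. Row $1$ has an addable node, and row $s+1$ has one exactly when row $s$ has a removable node. These rows therefore contribute $1-\delta$, where $\delta\in\{0,1\}$ is the number of addable nodes in row $r$.

If the domino is horizontal, then $B$ is addable in row $r$ and the total is $0$. If it is vertical, then $B$ also counts the nodes of its own residue in row $r$. An addable node in this row has that residue, and the removable node $A$ does not. The total is then $(1-\delta)+\delta=1$.
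\end{proof}

Let $f$ be the sum of the $e(\underline i)$ over all sequences $\underline i$ that end with $w$ copies of the pair $(k,k+1)$.

\begin{prop}\label{prop:weight}
For each 2-separated partition $\tau^\la_\mu$ of $n$, there is an integer $N^\la_\mu>0$ such that
\[
\Dim f\bS(\tau^\la_\mu)=N^\la_\mu\,t^{|\mu|}\,\Dim\bS(\tau).
\]
\end{prop}

\begin{proof}
Choose $a\geq\ell(\la)$ and $b\geq\mu_1$. Let $\stt$ be a standard tableau of shape $\tau^\la_\mu$ whose residue sequence has the stated ending. For $0\leq j\leq w$, let $\pi(j)$ be the shape occupied by its first $|\tau|+2j$ entries.

The number of nodes of residue $0$ minus the number of residue $1$ is the same for every $\pi(j)$. This difference determines the 2-core, since it is unchanged by removing a domino and takes the distinct values $0,1,-1,2,-2,\dots$ on the staircases. So each $\pi(j)$ is an $(a,b)$-hook with 2-core $\tau$. By Lemma~\ref{lem:hooks} and \eqref{eq:rows}, we have $\pi(j)=\tau^{\la(j)}_{\mu(j)}$, where the pairs $(\la(j),\mu(j))$ form a chain growing one node at a time from $(\varnothing,\varnothing)$ to $(\la,\mu)$.

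Conversely, by \eqref{eq:rows}, each domino in such a chain has residues $k,k+1$ in that order. Our tableaux therefore correspond bijectively to pairs consisting of a standard tableau of shape $\tau$ and a chain. Let $N^\la_\mu>0$ be the number of chains. Each chain has $|\mu|$ vertical dominoes, so the result follows from Lemma~\ref{lem:domino} and Theorem~\ref{thm:bkw}.
\end{proof}

\section{Permutation modules and a criterion for semisimplicity}\label{sec:ss}

We prove two propositions, and semisimplicity follows at once from them. The first is a Hecke algebra counterpart of the semisimplicity of the Steinberg component for quantum $\mathrm{GL}_{k+1}$ in characteristic zero. Its proof is a standard lifting argument.

\begin{prop}\label{prop:perm}
If $\gamma$ is a composition of $n$ with $k+1$ parts, then $\epsilon\bM(\gamma)$ is semisimple.
\end{prop}

\begin{proof}
Write $\widehat H=H^\cO_q(n)$. Since $\cO$ is complete, $\epsilon$ lifts to an idempotent $\hat\epsilon\in\widehat H$. This is central, because the direct summands $\hat\epsilon\widehat H(1-\hat\epsilon)$ and $(1-\hat\epsilon)\widehat H\hat\epsilon$ reduce to zero and so vanish. For the same reason, $\hat\epsilon\,\bS^\cO_q(\ka)=0$ unless $\ka$ has 2-core $\tau$.

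By (F1) with $b=0$, which is Young's rule, every constituent of $\bM^K_q(\gamma)$ has a label with at most $k+1$ rows. Hence $\hat\epsilon\bM^K_q(\gamma)$ is a direct sum of copies of the modules $\bS^K_q(\tau^\nu_\varnothing)$ with $\nu\in\Lambda$. Consider the action map
\[
\varphi\colon\widehat H\longrightarrow E=\prod_{\nu\in\Lambda}\End_\cO\bigl(\bS^\cO_q(\tau^\nu_\varnothing)\bigr).
\]
Its kernel annihilates $\hat\epsilon\bM^K_q(\gamma)$, and therefore also the lattice $\hat\epsilon\bM^\cO_q(\gamma)$. By \eqref{eq:carter} and the density theorem, $\varphi$ is surjective modulo $q+1$. By Nakayama's lemma, $\varphi$ itself is surjective.

Thus $\widehat H$ acts on $\hat\epsilon\bM^\cO_q(\gamma)$ through its quotient $E$. It follows that $H$ acts on $\epsilon\bM(\gamma)$ through its quotient $E/(q+1)E$, which is a product of matrix algebras over $\CC$.
\end{proof}

\begin{prop}\label{prop:subq}
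Let $\ka\vdash n$ be an $(a,b)$-hook and let $\eta=(\ka_{a+1},\ka_{a+2},\dots)$. Then $\bS(\ka)$ is a subquotient of $\bM(\gamma)$, where
$\gamma=(\ka_1,\dots,\ka_a,\eta^T_1,\dots,\eta^T_b)$.
\end{prop}

\begin{proof}
Put $m=\ka_1+\dots+\ka_a$, and define the compositions
\[
\alpha=(\ka_1,\dots,\ka_a,1^{n-m}),\qquad\beta=(1^m,\eta^T_1,\dots,\eta^T_b).
\]
Let $\stu$ be the tableau that agrees with $\stt^\ka$ in the first $a$ rows and has $m+1,\dots,n$ entered down the successive columns of the remaining part $\eta$. Define $v,d\in\fS_n$ by $v\stt^\ka=\stu$ and $d\stu=\stt_\ka$, so that $w_\ka=dv$. The permutation $v$ moves only $m+1,\dots,n$. The permutation $d$ is increasing on these numbers, since $\stu$ and $\stt_\ka$ list the nodes of $\eta$ in the same order. Hence $T_{w_\ka}=T_dT_v$.

If $s_i\in\fS_\beta$, then $i$ and $i+1$ are vertically adjacent in $\stu$. So $d(i+1)=d(i)+1$ and $s_{d(i)}\in\fS_{\ka^T}$. The element $ds_i=s_{d(i)}d$ has length $\ell(d)+1$, which gives $T_dT_i=T_{d(i)}T_d$. Consequently $d\fS_\beta d^{-1}$ is a standard Young subgroup $\fS_{\beta'}$ of $\fS_{\ka^T}$, and $y_{\beta'}T_d=T_dy_\beta$. As $y_{\beta'}$ is a right factor of $y_{\ka^T}$, we obtain
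\[
y_{\ka^T}T_d\in Hy_\beta .
\]
Now $x_\ka=x_\alpha x'$, where $x'=x_{(1^m,\eta)}$, and $x_\alpha$ commutes with $T_v$. Also $y_\beta x_\alpha=x_\beta x_\alpha=x_\gamma$ by \eqref{eq:sign}. Therefore
\[
y_{\ka^T}T_{w_\ka}x_\ka\;\in\;Hy_\beta x_\alpha T_vx'\;=\;\bM(\gamma)\,T_vx' .
\]
So $\bS(\ka)$ is a submodule of $\bM(\gamma)T_vx'$, which is a homomorphic image of $\bM(\gamma)$.
\end{proof}

\begin{thm}\label{thm:ss}
If $\ka$ is an $(a,b)$-hook with 2-core $\tau$, then $\bS(\ka)$ is semisimple. In other words, every Specht module with a 2-separated label is semisimple.
\end{thm}

\begin{proof}
By Proposition~\ref{prop:subq}, the module $\bS(\ka)=\epsilon\bS(\ka)$ is a subquotient of $\epsilon\bM(\gamma)$, where $\gamma$ has $a+b=k+1$ parts. The latter module is semisimple by Proposition~\ref{prop:perm}.
\end{proof}

\begin{eg}
Take $k=1$ and $a=b=1$. Then $\tau^{(1)}_{(1)}=(3,1^2)$ and $\gamma=(3,2)$. The module $\bS(3,1^2)$ is a subquotient of $\epsilon\bM(3,2)=\bD(5)\oplus\bD(3,2)$. Both have dimension $6$, so they are isomorphic.
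\end{eg}

\section{The summands of a 2-separated Specht module}

It remains to name the summands. We write $[M]$ for the class of $M$ in the Grothendieck group of ungraded $H$-modules.

\begin{thm}\label{thm:char}
For each 2-separated partition $\tau^\la_\mu$ of $n$, we have
\[
[\bS(\tau^\la_\mu)]=\sum_{\nu\in\Lambda}c(\nu,\la,\mu^T)\,[\bD(\tau^\nu_\varnothing)].
\]
\end{thm}

The restriction to $\Lambda$ discards nothing, since $c(\nu,\la,\mu^T)\neq0$ implies $\ell(\nu)\leq\ell(\la)+\mu_1\leq k+1$. We first deduce the main result and then prove the formula.

\begin{cor}\label{cor:main}
Theorem A holds.
\end{cor}

\begin{proof}
Put $V_\nu=\Hom_H(\bD(\tau^\nu_\varnothing),\bS(\tau^\la_\mu))$, a graded vector space. By Theorems~\ref{thm:ss} and~\ref{thm:char}, evaluation is a degree-preserving isomorphism
\[
\bigoplus_{\nu\in\Lambda}\bD(\tau^\nu_\varnothing)\otimes V_\nu\;\longrightarrow\;\bS(\tau^\la_\mu),
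\]
and $\dim V_\nu=c(\nu,\la,\mu^T)=c(\nu^T,\la^T,\mu)$. Apply $f$ to both sides, recalling that $\bD(\tau^\nu_\varnothing)=\bS(\tau^\nu_\varnothing)$. After cancelling $\Dim\bS(\tau)$, Proposition~\ref{prop:weight} gives
\[
\sum_{\nu\in\Lambda}N^\nu_\varnothing\,\Dim V_\nu=N^\la_\mu\,t^{|\mu|}.
\]
Every $N^\nu_\varnothing$ is positive, so every $V_\nu$ is concentrated in degree $|\mu|$. This proves the graded decomposition.

Finally, $s_\la s_{\mu^T}$ is a single Schur function if $\la$ or $\mu$ is empty. Otherwise it contains the two distinct terms $s_{\la+\mu^T}$ and $s_{\la\cup\mu^T}$.
\end{proof}

For the proof of Theorem~\ref{thm:char}, split the variables $Z=(z_1,\dots,z_{k+1})$ into $X=(z_1,\dots,z_a)$ and $Y=(z_{a+1},\dots,z_{k+1})$. The {\sf hook Schur function} of $\ka\vdash n$ is
\[
\hs_\ka(X;Y)=\sum_{\eta\subseteq\ka}s_\eta(X)\,s_{\ka^T/\eta^T}(Y)
=\sum_\gamma\langle s_\ka,\;h_{\gamma_1}\cdots h_{\gamma_a}e_{\gamma_{a+1}}\cdots e_{\gamma_{a+b}}\rangle\,z^\gamma ,
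\]
where $\gamma$ runs over the compositions of $n$ with $k+1$ parts. It vanishes unless $\ka$ is an $(a,b)$-hook. If $\ka$ is an $(a,b)$-hook containing the $a\times b$ rectangle, the Berele--Regev factorisation (\cite[Theorem 6.20]{BR87}, or \cite[I.3, Example 23]{Mac95}) states that
\begin{equation}\label{eq:BR}
\hs_\ka(X;Y)=s_{(\ka_1-b,\dots,\ka_a-b)}(X)\;s_{(\ka^T_1-a,\dots,\ka^T_b-a)}(Y)\prod_{i\leq a<j}(z_i+z_j).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:char}]
Choose $a\geq\ell(\la)$ and $b\geq\mu_1$. Write $X^2$, $Y^2$, $Z^2$ for the lists of squared variables. The formula for a Schur function as a quotient of alternants gives
\[
s_{(a-1,\dots,1,0)+2\la}(X)=\frac{\det\bigl(z_i^{2(\la_j+a-j)}\bigr)_{i,j\leq a}}{\prod_{i<j\leq a}(z_i-z_j)}=s_\la(X^2)\prod_{i<j\leq a}(z_i+z_j),
\]
and similarly for $Y$. So \eqref{eq:rows} and \eqref{eq:BR} give
\[
\hs_{\tau^\la_\mu}(X;Y)=\Pi\cdot s_\la(X^2)\,s_{\mu^T}(Y^2),\qquad\text{where }\ \Pi=\prod_{1\leq i<j\leq k+1}(z_i+z_j).
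\]
By \eqref{eq:sign}, the lattice $\bM^\cO_q(\gamma\,|\,a)$ reduces to $\bM(\gamma)$. Hence (F1) and (F2) give
\[
\sum_\gamma z^\gamma\,[\bM(\gamma)]=\sum_{\ka\vdash n}\hs_\ka(X;Y)\,[\bS(\ka)].
\]
Apply $\epsilon$ and use Lemma~\ref{lem:hooks}. We obtain
\begin{equation}\label{eq:gf}
\sum_\gamma z^\gamma\,[\epsilon\bM(\gamma)]=\Pi\sum_{\la,\mu}s_\la(X^2)\,s_{\mu^T}(Y^2)\,[\bS(\tau^\la_\mu)],
\end{equation}
where the sum is over all pairs with $\ell(\la)\leq a$, $\mu_1\leq b$ and $|\la|+|\mu|=w$.

The left-hand side of \eqref{eq:gf} does not depend on $(a,b)$. Comparing with the case $(k+1,0)$, and using \eqref{eq:carter}, we find that
\[
\sum_{\la,\mu}s_\la(X^2)\,s_{\mu^T}(Y^2)\,[\bS(\tau^\la_\mu)]=\sum_{\nu\in\Lambda}s_\nu(Z^2)\,[\bD(\tau^\nu_\varnothing)].
\]
Now $s_\nu(Z^2)=\sum_{\la,\mu}c(\nu,\la,\mu^T)\,s_\la(X^2)s_{\mu^T}(Y^2)$, and the products $s_\la(X^2)s_{\mu^T}(Y^2)$ are linearly independent. Equating their coefficients proves the theorem.
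\end{proof}

\begin{eg}
Let $k=3$, $a=b=2$ and $\la=\mu=(2,1)$, so that $\tau^\la_\mu=(7,4,2^2,1^3)$. Its Specht module is a subquotient of $\epsilon\bM(7,4,5,2)$. Expanding $s_{(2,1)}^2$ shows that it is the shift by $3$ of
\[
\bD(11,6,1)\oplus\bD(11,4,3)\oplus\bD(9,8,1)\oplus\bD(9,6,3)^{\oplus2}\oplus\bD(9,4,3,2)\oplus\bD(7,6,5)\oplus\bD(7,6,3,2).
\]
\end{eg}

\begin{rmk}
The characteristic of the field enters only through (F5). Take $q=-1$ in an algebraically closed field of odd characteristic $p>w$. The even hook lengths of $\tau^\nu_\varnothing$ are at most $2w$, so none is divisible by $2p$. The general form of Carter's criterion \cite[Corollary 5.43]{Mat99} then still gives \eqref{eq:carter}. The same proof therefore establishes Theorem~A over such a field.
\end{rmk}

\begin{thebibliography}{RSVV16}

\bibitem[BBS21]{BBS21}
C.~Bessenrodt, C.~Bowman and L.~Sutton, \emph{Kronecker positivity and 2-modular representation theory}, Trans. Amer. Math. Soc. Ser. B \textbf{8} (2021), 1024--1055. Numbering follows arXiv:1903.07717.

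\bibitem[BK09]{BK09}
J.~Brundan and A.~Kleshchev, \emph{Blocks of cyclotomic Hecke algebras and Khovanov--Lauda algebras}, Invent. Math. \textbf{178} (2009), 451--484.

\bibitem[BKW11]{BKW11}
J.~Brundan, A.~Kleshchev and W.~Wang, \emph{Graded Specht modules}, J. Reine Angew. Math. \textbf{655} (2011), 61--87.

\bibitem[BR87]{BR87}
A.~Berele and A.~Regev, \emph{Hook Young diagrams with applications to combinatorics and to representations of Lie superalgebras}, Adv. Math. \textbf{64} (1987), 118--175.

\bibitem[CL95]{CL95}
C.~Carr\'e and B.~Leclerc, \emph{Splitting the square of a Schur function into its symmetric and antisymmetric parts}, J. Algebraic Combin. \textbf{4} (1995), 201--231.

\bibitem[DF12]{DF12}
C.~J. Dodge and M.~Fayers, \emph{Some new decomposable Specht modules}, J. Algebra \textbf{357} (2012), 235--262.

\bibitem[DG20]{DG20}
S.~Donkin and H.~Geranios, \emph{Decompositions of some Specht modules I}, J. Algebra \textbf{550} (2020), 1--22.

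\bibitem[DJ86]{DJ86}
R.~Dipper and G.~James, \emph{Representations of Hecke algebras of general linear groups}, Proc. London Math. Soc. (3) \textbf{52} (1986), 20--52.

\bibitem[FL09]{FL09}
M.~Fayers and S.~Lyle, \emph{Some reducible Specht modules for Iwahori--Hecke algebras of type $A$ with $q=-1$}, J. Algebra \textbf{321} (2009), 912--933. Numbering follows arXiv:0806.1774.

\bibitem[GP00]{GP00}
M.~Geck and G.~Pfeiffer, \emph{Characters of finite Coxeter groups and Iwahori--Hecke algebras}, Oxford University Press, 2000.

\bibitem[JM96]{JM96}
G.~James and A.~Mathas, \emph{Hecke algebras of type $A$ with $q=-1$}, J. Algebra \textbf{184} (1996), 102--158.

\bibitem[KMR12]{KMR12}
A.~Kleshchev, A.~Mathas and A.~Ram, \emph{Universal graded Specht modules for cyclotomic Hecke algebras}, Proc. London Math. Soc. (3) \textbf{105} (2012), 1245--1289.

\bibitem[Mac95]{Mac95}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

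\bibitem[Mat99]{Mat99}
A.~Mathas, \emph{Iwahori--Hecke algebras and Schur algebras of the symmetric group}, University Lecture Series 15, American Mathematical Society, 1999.

\bibitem[Mur80]{Mur80}
G.~Murphy, \emph{On decomposability of some Specht modules for symmetric groups}, J. Algebra \textbf{66} (1980), 156--168.

\bibitem[OAI26]{OAI26}
OpenAI, \emph{A cyclic polytabloid proof of Saxl's conjecture}, preprint, September 2026, github.com/openai/math.

\bibitem[RSVV16]{RSVV16}
R.~Rouquier, P.~Shan, M.~Varagnolo and E.~Vasserot, \emph{Categorifications and cyclotomic rational double affine Hecke algebras}, Invent. Math. \textbf{204} (2016), 671--786.

\bibitem[Slo26]{Slo26}
Z.~Slonim, \emph{The Saxl conjecture}, arXiv:2612.02906.

\bibitem[Spe14]{Spe14}
L.~Speyer, \emph{Decomposable Specht modules for the Iwahori--Hecke algebra $\mathcal H_{\mathbb F,-1}(\mathfrak S_n)$}, J. Algebra \textbf{418} (2014), 227--264.

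\bibitem[VV99]{VV99}
M.~Varagnolo and E.~Vasserot, \emph{On the decomposition matrices of the quantized Schur algebra}, Duke Math. J. \textbf{100} (1999), 267--297.

\end{thebibliography}

\end{document}
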